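\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[smalltableaux]{ytableau}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bq}{\bar q}
\newcommand{\bt}{\bar t}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SSYT}{SSYT}

\begin{document}
\title[Changing the Hall-Littlewood parameter]{A charge formula and a Wallach set for the change of parameter in Hall-Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coefficient $b_{\lambda\mu}(q,t)$ of $P_\mu(q)$ in the Hall-Littlewood polynomial $P_\lambda(t)$, for arbitrary $\lambda$ and for $\mu=(a,r^{m-1})$. We give a tableau formula which reduces term by term to the charge formula at $t=0$ and to Macdonald's monomial expansion at $q=1$. This solves a problem of Bhattacharya, Dai, Hou and Tong for these contents, which include all rectangles and all hooks. We then prove that for $0<q,t<1$ the $b_{\lambda\mu}(q,t)$ are nonnegative for all $\lambda$ exactly when $t$ is a power of $q$ or $t\le q^{m-1}$. As an application, we compare the spherical Plancherel measures of $GL_m$ over two local fields.
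\end{abstract}
\maketitle

\section{Introduction}
Let $\lambda$ and $\mu$ be partitions of the same size. The Hall-Littlewood polynomials $P_\lambda(t)$ form a basis of the symmetric functions for each value of $t$, so there are polynomials $b_{\lambda\mu}(q,t)$ such that
\begin{equation}\label{eq:def}
P_\lambda(t)=\sum_\mu b_{\lambda\mu}(q,t)\,P_\mu(q).
\end{equation}
Two specializations are classical sums over semistandard tableaux of shape $\lambda$ and content $\mu$: the charge formula of Lascoux-Sch\"utzenberger \cite{LS} at $t=0$, and Macdonald's monomial expansion \cite{Mac} at $q=1$.

Bhattacharya-Dai-Hou-Tong \cite{BDHT} asked for a weight on tableaux which sums to $b_{\lambda\mu}(q,t)$ and recovers both formulas term by term. They found one when $\lambda$ is a hook, when $\mu=(n,k,1)$, and in a few small cases. The content $\mu=(1^n)$ was then treated in \cite{single}, by means of the starred tableaux of Loehr-Serrano-Warrington \cite{LSW}.

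A second question concerns the sign of these coefficients. The positivity results and conjectures on $b_{\lambda\mu}$ in \cite{BDHT} lie in the region $q\ge1$. For $0<q,t<1$, one is guided instead by Jack polynomials. Anshelevich-Huang \cite{AH}, extending the Jack case of a conjecture of Haglund, predict that one Jack basis is positive in another precisely when the ratio of the parameters is an integer. For Schur functions of hook shape they show that the admissible parameters form a {\em Wallach set}, namely an interval together with finitely many isolated points. In the Hall-Littlewood case, a product formula is known when $t=q^2$ and $\mu$ is a rectangle \cite{RV,Ven}.

In this article we answer both questions for every shape $\lambda$ and every content
\[
\mu=(a,r,\ldots,r)=(a,r^{m-1}),\qquad a\ge r\ge1.
\]
We extend charge to starred semistandard tableaux and obtain a formula of the required kind. We also determine the exact region of positivity in the unit square. It is the Wallach set
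\[
t\in[0,q^{m-1}]\cup\{q^{m-2},\ldots,q^2,q\}.
\]
The first result comes from a Littlewood-Richardson rule for starred tableaux. The second does not follow from the first, and is proved using nonsymmetric Hall-Littlewood polynomials.

We do not settle either question for arbitrary $\mu$; see \S\ref{sec:concl}.

\section{Specializations of $b_{\lambda\mu}(q,t)$}\label{sec:spec}
We follow the notation of \cite{Mac}, and write $(u)_n=\prod_{i=1}^n(1-u^i)$ and $[n]_u!=(u)_n/(1-u)^n$. For a function $f$ of $y_1,\ldots,y_n$, put
\[
\cS_u f=\sum_{w\in\mathfrak S_n}w\Big(f\prod_{i<j}\frac{y_i-uy_j}{y_i-y_j}\Big),\qquad\text{so that}\quad \cS_u1=[n]_u!.
\]
Let $\mu$ have $m$ parts. Since $b_{\lambda\mu}=0$ unless $\lambda$ dominates $\mu$, we may work in $m$ variables $x=(x_1,\ldots,x_m)$. For any dominant (i.e., weakly decreasing) $\lambda\in\ZZ^m$ we have $P_\lambda(x;t)=\cS_t(x^\lambda)/\prod_{i\in\ZZ}[m_i(\lambda)]_t!$, where $m_i(\lambda)$ is the multiplicity of $i$ in $\lambda$. Thus \eqref{eq:def} defines $b_{\lambda\mu}$ for all dominant weights. If $\lambda^*=(-\lambda_m,\ldots,-\lambda_1)$, then $P_\lambda(x^{-1};t)=P_{\lambda^*}(x;t)$. Consequently
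\begin{equation}\label{eq:sym}
b_{\lambda\mu}=b_{\lambda^*\mu^*}=b_{\lambda+(1^m),\,\mu+(1^m)}.
\end{equation}
We will also use the one-row formula \cite{BDHT}: if $\mu$ is a partition of $n$ with $m$ parts, then
\begin{equation}\label{eq:row}
b_{(n),\mu}=q^{\sum_i(i-1)(\mu_i-1)}\,\Pi_{m-1},\qquad\text{where}\quad \Pi_j=\prod_{i=1}^j(q^i-t).
\end{equation}

\subsection{The monomial expansion}
Let $\SSYT(\lambda,\mu)$ be the set of semistandard tableaux of shape $\lambda$ and content $\mu$, drawn in the English convention. Consider a cell $s$ of a tableau $T$ which lies in column $c\ge2$ and has entry $j$. We call $s$ {\em special} if column $c-1$ contains no $j$. Its {\em height} is then the positive integer
\[
\hgt(s)=\#\{\text{entries}<j\text{ in column }c-1\}-\#\{\text{entries}<j\text{ in column }c\}.
\]
Macdonald's formula \cite[III, ($5.11'$)]{Mac} reads
\begin{equation}\label{eq:mac}
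P_\lambda(x;t)=\sum_T\psi_T(t)\,x^T,\qquad \psi_T(t)=\prod_{s\text{ special}}(1-t^{\hgt(s)}).
\end{equation}
Since $P_\mu(1)$ is a monomial symmetric function, this computes $b_{\lambda\mu}(1,t)$. If $\kappa^j$ is the shape formed by the entries $\le j$ of $T$, then $\psi_T(t)x^T=\prod_jP_{\kappa^j/\kappa^{j-1}}(x_j;t)$.

\subsection{The charge formula}
The reading word of $T$ lists the rows from bottom to top, each from left to right. Starting at its right end, search leftwards for a $1$, continue from there to a $2$, and so on up to the largest letter $\ell$. A search that runs off the left end resumes at the right end, and is said to {\em wrap}. A wrap in the search from $j$ to $j+1$ contributes $\ell-j$. Erase the $\ell$ letters found and repeat. The sum of all contributions is the charge $\ch(T)$, and \cite{LS}, \cite[III, (6.5)]{Mac} give
\begin{equation}\label{eq:LS}
b_{\lambda\mu}(q,0)=\sum_{T\in\SSYT(\lambda,\mu)}q^{\ch(T)}.
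\end{equation}

\section{Charge for starred tableaux}
Expanding the product in \eqref{eq:mac} leads to the starred tableaux of \cite{LSW}. We wish to attach a charge to these. We begin by expressing the usual charge in terms of columns.

\subsection{Charge via columns}
For $1\le j<m$ and $c\ge1$, define
\[
g_{jc}(T)=\#\{\text{entries }j+1\text{ in columns}\ge c\}-\#\{\text{entries }j\text{ in columns}\ge c\},
\]
and let $\varepsilon_j(T)=\max_c g_{jc}(T)$. The next lemma is a form of the description of charge by crystal strings in \cite{LLT}. We include a proof.

\begin{lemma}\label{lem:charge}
If $T$ has content $(a,r^{m-1})$, then $\ch(T)=\sum_{j=1}^{m-1}(m-j)\,\varepsilon_j(T)$.
\end{lemma}
\begin{proof}
The first $r$ rounds of the algorithm have $\ell=m$, and later rounds contribute nothing. So we must show that the number $w_j$ of wraps from $j$ to $j+1$ is $\varepsilon_j(T)$. For $j=1$, both numbers count the $2$'s in the first row.

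Let $j\ge2$, and let $u$ be a suffix of the reading word. Each $j+1$ in $u$ is reached either from a $j$ in $u$ or after a wrap. Hence $w_j\ge|u|_{j+1}-|u|_j$, where $|u|_i$ is the number of $i$'s in $u$. Now let $u$ begin at the copy of $j+1$ that is found last. No search for $j+1$ passes this letter. So the searches that end in $u$ are those that start in $u$ and those that wrap, and these two kinds are disjoint. Every $j$ starts a search, so equality holds. Maximizing within each row, we get
\[
w_j=\max_{i\ge1}\big(\#\{\text{entries }j+1\text{ in rows}\le i\}-\#\{\text{entries }j\text{ in rows}<i\}\big).
\]
The $i$th term equals $g_{jc}(T)$ for $c=\kappa^j_i+1$. The columns having exactly $i-1$ entries less than $j$ form an interval, in which those containing $j$ come first. Across this interval, $g_{jc}$ therefore weakly increases up to $c=\kappa^j_i+1$ and weakly decreases afterwards. Thus $w_j=\varepsilon_j(T)$.
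\end{proof}

\subsection{Starred tableaux}
A {\em starred tableau} is a pair $(T,U)$, where $U$ is a set of special cells of $T$. Its weight is $\wt(T,U)=\prod_{s\in U}(-t^{\hgt(s)})$. When comparing the letters $j$ and $j+1$, we regard a starred $j+1$ as standing one column further to the left. That is, we set
\[
g_{jc}(T,U)=\begin{cases}g_{jc}(T)-1&\text{if column $c$ contains a starred $j+1$,}\\ g_{jc}(T)&\text{otherwise,}\end{cases}
\]
and $\varepsilon_j(T,U)=\max_cg_{jc}(T,U)$. This is nonnegative, since $g_{jc}=0$ for large $c$. For $T$ of content $(a,r^{m-1})$, define
\[
\ch(T,U)=\sum_{j=1}^{m-1}(m-j)\,\varepsilon_j(T,U),\qquad \psi_T(q,t)=\sum_U\wt(T,U)\,q^{\ch(T,U)}.
\]

\subsection{Factorization}
The number $\varepsilon_j(T,U)$ depends only on the stars placed on the letter $j+1$. It equals $\varepsilon_j(T)-1$ if every column $c$ that maximizes $g_{jc}(T)$ contains a starred $j+1$, and equals $\varepsilon_j(T)$ otherwise. Call $j$ {\em sharp} if every maximizing column contains a special cell with entry $j+1$, and let $M_j$ be the set of these cells. Then
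\[
\psi_T(q,t)=q^{\ch(T)}\,\psi_T(t)\prod_{j\text{ sharp}}\bigg(1-(1-q^{j-m})\prod_{s\in M_j}\frac{-t^{\hgt(s)}}{1-t^{\hgt(s)}}\bigg).
\]

For example, let $\lambda=(4,2)$ and $\mu=(2,2,2)$. The three tableaux and their weights are
\[
\begin{array}{ccc}
\ytableaushort{1122,33}&\qquad\ytableaushort{1123,23}\qquad&\ytableaushort{1133,22}\\[5mm]
q^2(q^2-t)&\qquad(q^2-t)(q-2qt+t^2)\qquad&q(q-t^2).
\end{array}
\]
Their sum is $(q-t)(q+q^2+q^3-q^2t+t^2)$.

\section{The main theorem}
\begin{thm}\label{thm:main}
Let $m\ge2$, $a\ge r\ge1$ and $\mu=(a,r^{m-1})$.

\medskip\noindent
1. For every partition $\lambda$,
\[
b_{\lambda\mu}(q,t)=\sum_{T\in\SSYT(\lambda,\mu)}\psi_T(q,t).
\]
Each term satisfies $\psi_T(q,0)=q^{\ch(T)}$ and $\psi_T(1,t)=\psi_T(t)$.

\medskip\noindent
2. Let $0<q<1$ and $0\le t<1$. Then $b_{\lambda\mu}(q,t)\ge0$ for all partitions $\lambda$ if and only if
\begin{equation}\label{eq:W}
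t\le q^{m-1}\qquad\text{or}\qquad t=q^k\text{ for some integer }k\ge1.
\end{equation}
\end{thm}

Individual weights can be negative under \eqref{eq:W}. For instance, the standard tableau with rows $12$ and $34$ has weight $(q^3-t)(q-t)$, which is negative at $t=q^2$.

We record two consequences. The first uses the Pieri rule \cite[III, (3.2)]{Mac}:
\begin{equation}\label{eq:pieri}
e_kP_\nu(q)=\sum_\kappa\ \prod_{i\ge1}\qbinom{\kappa'_i-\kappa'_{i+1}}{\kappa'_i-\nu'_i}\,P_\kappa(q),
\end{equation}
where $\kappa/\nu$ runs over vertical strips of size $k$.

\begin{corollary}
Part 2 of Theorem~\ref{thm:main} also holds for $\mu=(r^{m-1},d)$ with $r>d\ge1$. Moreover, \eqref{eq:W} implies $b_{\lambda\mu}(q,t)\ge0$ for all $\lambda$ whenever $\mu$ has $m$ parts and $\mu_1-\mu_m\le1$.
\end{corollary}
\begin{proof}
For $\mu=(r^{m-1},d)$, sufficiency follows from \eqref{eq:sym}. If \eqref{eq:W} fails, then $q^j<t<q^{j-1}$ for some $1\le j\le m-1$. When $j=m-1$, the coefficient \eqref{eq:row} is negative. Otherwise we subtract $d$ from all parts and apply the theorem to $((r-d)^{m-1})$.

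Next let $\mu=(r^{m-k},(r-1)^k)$. By \eqref{eq:pieri}, the coefficient of $P_{(r^m)}(q)$ in $e_kP_\lambda(t)$ is $\qbinom mk b_{\lambda\mu}$. It is nonnegative because $e_kP_\lambda(t)$ is a nonnegative combination of the $P_\kappa(t)$.
\end{proof}

The basis dual to $P_\lambda(t)$ under the Hall inner product is $Q'_\lambda(t)$, and the $q$-Whittaker functions are $W_\lambda(q)=\omega Q'_{\lambda'}(q)$. Hence $W_{\mu'}(q)=\sum_\lambda b_{\lambda\mu}(q,t)W_{\lambda'}(t)$, and we obtain:

\begin{corollary}
Let $0<q<1$, $0\le t<1$, $m\ge2$, $r\ge1$ and $d\ge0$. Then $W_{(m^r,1^d)}(q)$ is a nonnegative combination of the $W_\nu(t)$ if and only if \eqref{eq:W} holds.
\end{corollary}

\section{Proof of the tableau formula}
\subsection{A Littlewood-Richardson rule}
We adapt the reflection proof of the Littlewood-Richardson rule \cite{Gas,Ste}. The symmetry of skew Hall-Littlewood polynomials takes the place of the Bender-Knuth involution.

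\begin{proposition}\label{prop:LR}
Let $\nu\in\ZZ^m$ be dominant and put $h_j=\nu_j-\nu_{j+1}$. Then
\[
s_\nu(x)P_\lambda(x;t)=\sum\wt(T,U)\,s_{\nu+\operatorname{content}(T)}(x),
\]
summed over the starred tableaux of shape $\lambda$ with entries $\le m$ such that $\varepsilon_j(T,U)\le h_j$ for all $j$.
\end{proposition}
\begin{proof}
Call these starred tableaux good and the others bad. The first column carries no stars, so $\nu+\operatorname{content}(T)$ is dominant when $(T,U)$ is good. Let $\delta=(m-1,\ldots,1,0)$. By \eqref{eq:mac} and the bialternant formula, it suffices to show that antisymmetrization kills
\[
\sum_{(T,U)\text{ bad}}\wt(T,U)\,x^{\nu+\delta}x^T.
\]

Given a bad pair, let $c$ be the largest column such that $g_{jc}(T,U)>h_j$ for some $j$, and take the least such $j$. Call two bad pairs equivalent if they have the same $c$, and the same entries and stars in columns $\ge c$. These data determine $j$, and every completion of them to a starred tableau lies in the same class. We will show that the sum over each class is symmetric in $x_j$ and $x_{j+1}$.

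Writing $[\,\cdot\,]$ for an indicator, we have
\begin{align*}
g_{jc}(T,U)-g_{j,c+1}(T,U)={}&[\text{unstarred $j+1$ in column $c$}]\\
&+[\text{starred $j+1$ in column $c+1$}]-[\text{$j$ in column $c$}].
\end{align*}
The second event forces column $c$ to contain no $j+1$, so the difference is at most $1$. By the choice of $c$ it is positive. Therefore column $c$ contains neither a $j$ nor a starred $j+1$, and $g_{jc}(T)=g_{jc}(T,U)=h_j+1$. It follows that the product of $x^{\nu+\delta}$ with the monomial of the columns $\ge c$ is symmetric in $x_j,x_{j+1}$. If $c=1$, we are done.

Let $c>1$. Let $T'$ be the tableau formed by the first $c-1$ columns, with shapes $\kappa^i$, and let $C$ and $D$ be the sets of entries of columns $c-1$ and $c$. Put $n_i=|C\cap[1,i]|-|D\cap[1,i]|$. The stars in columns $>c$ contribute a constant factor. After summing over the stars in $T'$, what remains is $\sum_{T'}\chi(T')\psi_{T'}(t)x^{T'}$, where
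\[
\chi(T')=[\,n_i\ge0\text{ for all }i\,]\prod_{i\in D\text{ starred}}[\,i\notin C\,]\,(-t^{n_{i-1}}).
\]
Since $j\notin D$, the condition $n_j\ge0$ follows from $n_{j-1}\ge0$. In the product, $i$ is neither $j$ nor $j+1$. So $\chi(T')$ depends only on the $\kappa^i$ with $i\ne j$. Fixing these and summing over $\kappa^j$ gives $P_{\kappa^{j+1}/\kappa^{j-1}}(x_j,x_{j+1};t)$ times a factor free of $x_j,x_{j+1}$. This is symmetric, as required.
\end{proof}

\subsection{Proof of part 1}
For $h\in\NN^{m-1}$, choose $\nu$ with $\nu_j-\nu_{j+1}=h_j$. For a symmetric polynomial $f$, let $L_h(f)$ be the coefficient of $s_{\nu+\mu}$ in $s_\nu f$. As in the spectral decomposition of \cite{KKN}, we sum over $h$ and form the power series
\[
L(f)=\sum_{h\in\NN^{m-1}}L_h(f)\prod_{j=1}^{m-1}(1-q^{m-j})\,q^{(m-j)h_j}.
\]
Since $\sum_{h\ge\varepsilon}(1-z)z^h=z^\varepsilon$, Proposition~\ref{prop:LR} gives
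\[
L(P_\lambda(t))=\sum_{T\in\SSYT(\lambda,\mu)}\psi_T(q,t).
\]
At $t=0$ only $U=\emptyset$ contributes, so $\psi_T(q,0)=q^{\ch(T)}$ by Lemma~\ref{lem:charge}. By \eqref{eq:LS}, $L(f)$ is then the coefficient of $P_\mu(q)$ in $f$ whenever $f$ is a Schur polynomial. By linearity the same holds for $f=P_\lambda(t)$. Finally, $\psi_T(1,t)=\sum_U\wt(T,U)=\psi_T(t)$. \qed

\section{Proof of the positivity criterion}
The case $t=0$ is covered by \eqref{eq:LS}, so we assume $0<q,t<1$ throughout this section.

\subsection{An integral formula}
For a continuous function $f$ on the torus $|x_1|=\cdots=|x_m|=1$, let $\langle f\rangle$ denote the average of
\[
f(x)\prod_{i<j}\frac{1-x_i/x_j}{1-tx_i/x_j}
\]
with respect to Haar measure. Put
\[
A_\beta(z)=\frac{1-q\beta z}{1-qz},\qquad \Gamma(y_1,\ldots,y_n)=\prod_{i<j}A_{t/q}(y_i/y_j).
\]
Note that $A_\beta$ is an affine function of $\beta$ and that $A_1=1$. The raising operator formula $Q'_\mu(q)=\prod_{i<j}\frac{1-R_{ij}}{1-qR_{ij}}\,h_\mu$ \cite[III, ($2.15'$)]{Mac} is equivalent to
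\begin{equation}\label{eq:int}
b_{\lambda\mu}(q,t)=\big\langle P_{\lambda^*}(x;t)\,x^\mu\,\Gamma(x)\big\rangle.
\end{equation}

A {\em root ideal} is a set $\Psi$ of pairs $(i,j)$ with $1\le i<j\le m$ which is closed under decreasing $i$ and increasing $j$. Let $K_\Psi=\prod_{(i,j)\in\Psi}A_t(x_i/x_j)$.

\begin{proposition}\label{prop:pos}
For all dominant $\lambda,\mu\in\ZZ^m$ and every root ideal $\Psi$, we have $\langle P_\lambda(x;t)\,x^\mu K_\Psi\rangle\ge0$.
\end{proposition}

We prove this in \S\S\ref{sec:cone}--\ref{sec:cauchy}. We then show that under \eqref{eq:W}, the kernel $\Gamma$ in \eqref{eq:int} may be replaced by a nonnegative combination of the $K_\Psi$.

\subsection{A cone of polynomials}\label{sec:cone}
The Demazure-Lusztig operators
\[
\sT_i=s_i+(1-t)\frac{x_i}{x_i-x_{i+1}}(1-s_i)
\]
satisfy the braid relations, as well as
\[
\sT_i^2=(1-t)\sT_i+t,\qquad \sT_ix_{i+1}\sT_i=tx_i.
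\]
The operator $\sT_i$ fixes $1$ and commutes with multiplication by $s_i$-invariant functions. Further, $\cS_t=\sum_wt^{\binom m2-\ell(w)}\sT_w$ \cite[\S5.5]{MacAHA}.

For $\eta=w\lambda$ with $\lambda\in\ZZ^m$ dominant, the nonsymmetric Hall-Littlewood polynomial $E_\eta=\sT_wx^\lambda$ depends only on $\eta$. The $E_\eta$ form a basis of the Laurent polynomials \cite[\S4]{BHMPS}. Let $\cC$ be the cone of their nonnegative combinations. The following lemma reflects the positivity of multiplication in the standard basis of the affine Hecke algebra.

\begin{lemma}\label{lem:cone}
The cone $\cC$ is stable under each $\sT_i$, and under multiplication by $x^\lambda$ and by $P_\lambda(x;t)$ for all dominant $\lambda$.
\end{lemma}
\begin{proof}
The first claim holds because $\sT_i\sT_w$ is either $\sT_{s_iw}$ or $t\sT_{s_iw}+(1-t)\sT_w$.

Let $\pi_j$ be the operator $\sT_1\cdots\sT_{j-1}x_j$. The braid relations give $\pi_m\sT_i=\sT_{i+1}\pi_m$ for $i\le m-2$. Let $\lambda$ be the dominant rearrangement of $\eta$, and let $j$ be least with $\lambda_j=\eta_m$. Then $E_\eta=\sT_u\sT_{m-1}\cdots\sT_jx^\lambda$ for some $u\in\mathfrak S_{m-1}$, and $x_jx^\lambda$ has dominant exponent. Since
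\begin{equation}\label{eq:pi}
\pi_m\sT_{m-1}\cdots\sT_j=t^{m-j}\pi_j,
\end{equation}
we obtain
\[
\pi_mE_\eta=t^{m-j}E_{(\eta_m+1,\eta_1,\ldots,\eta_{m-1})},\qquad m-j=\#\{i<m:\eta_i\le\eta_m\}.
\]
So $\pi_m$ preserves $\cC$. Since \eqref{eq:pi} holds for every $j$, so does each $\pi_j$.

On applying $\pi_m$ a total of $m$ times, each pair of entries of $\eta$ contributes exactly one factor $t$. Hence $\pi_m^m=t^{\binom m2}x_1\cdots x_m$. The same identity in the first $j$ variables reads $\pi_j^j=t^{\binom j2}x_1\cdots x_j$. Thus multiplication by $x_1\cdots x_j$ preserves $\cC$. Multiplication by $(x_1\cdots x_m)^{-1}$ permutes the $E_\eta$, and the second claim follows.

Lastly, $P_\lambda(x;t)\in\cC$ by the formula for $\cS_t$. For dominant $\nu$ we therefore have $P_\lambda\cdot\sT_wx^\nu=\sT_w(x^\nu P_\lambda)\in\cC$.
\end{proof}

\subsection{Cauchy kernels for root ideals}\label{sec:cauchy}
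Expanding a kernel by a nonsymmetric Cauchy identity is the method of Blasiak-Haiman-Morse-Pun-Seelinger. We need the following result of theirs \cite[\S4.3 and Theorem 5.1.1]{BHMPS}, stated in our normalization. In any number $N$ of variables,
\begin{equation}\label{eq:cauchy}
\frac{\prod_{i<j}(1-tx_iy_j)}{\prod_{i\le j}(1-x_iy_j)}=\sum_{\eta\in\NN^N}E_\eta(x)F_\eta(y),
\end{equation}
where the homogeneous polynomials $F_\eta$ satisfy $\langle E_\zeta(x)F_\eta(x^{-1})\rangle=\delta_{\zeta\eta}$ for all $\zeta\in\ZZ^N$.

Let $\ev_i$ be the map which sets the $i$th variable to $0$ and renumbers the others.

\begin{lemma}\label{lem:ev}
For $\eta\in\NN^N$, $\ev_iE_\eta$ is a nonnegative combination of the $E_\zeta$, and $\ev_iF_\eta$ is a nonnegative combination of the $F_\zeta$, with $\zeta\in\NN^{N-1}$.
\end{lemma}
\begin{proof}
On polynomials in $x$ we have $\ev_i\sT_i=\ev_{i+1}$, and so $\ev_i=\ev_1\sT_1\cdots\sT_{i-1}$. It therefore suffices to treat $\ev_1E_\eta$. Write $E_\eta=\sT_u\sT_1\cdots\sT_{j-1}x^\lambda$, with $\lambda$ dominant and $u$ a permutation of $\{2,\ldots,N\}$. Then $\ev_1E_\eta=\sT_{u'}\ev_jx^\lambda$, where $u'$ is $u$ renumbered. Here $\ev_jx^\lambda$ is either zero or a monomial with dominant exponent. This proves the claim for $E_\eta$.

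The operator $\sT_i+t$ is $\cS_t$ in the two variables $x_i,x_{i+1}$. The weight defining $\langle\cdot\rangle$ is an $s_i$-invariant function times $(x_i-tx_{i+1})/(x_i-x_{i+1})$. Averaging over $s_i$ shows that $\langle(\sT_if)g\rangle=\langle f\,\sT_ig\rangle$. This pairing is nondegenerate on Laurent polynomials. Hence $\sT_i$ acts on the $F_\eta(x^{-1})$ by the transpose of its matrix on the $E_\eta$, which is nonnegative.

In the variables $y=x^{-1}$ we have $\sT_i=s_i+(1-t)\frac{y_{i+1}}{y_{i+1}-y_i}(1-s_i)$. So on polynomials in $y$ we get $\ev_{i+1}\sT_i=\ev_i$, and it suffices to treat $\ev_NF_\eta$. At $y_N=0$, the left side of \eqref{eq:cauchy} becomes the kernel in $N-1$ variables. As $E_{(\zeta,0)}=E_\zeta$, we see that $\ev_NF_\eta$ equals $F_\zeta$ if $\eta=(\zeta,0)$, and vanishes otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos}]
Since $\Psi$ is a root ideal, there is a shuffle of the words $x_1\cdots x_m$ and $y_1\cdots y_m$ in which $x_i$ precedes $y_j$ exactly when $(i,j)\in\Psi$. Take $N=2m$ in \eqref{eq:cauchy}. Set the $p$th $y$-variable to zero if the $p$th letter of the shuffle is an $x$, and set the $p$th $x$-variable to zero otherwise. By Lemma~\ref{lem:ev},
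\[
\prod_{(i,j)\in\Psi}\frac{1-tx_iy_j}{1-x_iy_j}=\sum_{\eta,\zeta\in\NN^m}c_{\eta\zeta}\,E_\eta(x)F_\zeta(y),\qquad c_{\eta\zeta}\ge0.
\]
Now put $y_j=q/x_j$. The left side becomes $K_\Psi$, and the series, summed degree by degree, converges uniformly on the torus. Each average $\langle P_\lambda x^\mu E_\eta\,F_\zeta(x^{-1})\rangle$ is the coefficient of $E_\zeta$ in $P_\lambda x^\mu E_\eta$. It is nonnegative by Lemma~\ref{lem:cone}.
\end{proof}

\subsection{Equivalent kernels}
Let $Y=(y_1,\ldots,y_n)$ be a block of consecutive variables among the $x_i$. We write $f\sim_Yf'$ if $\langle gf\rangle=\langle gf'\rangle$ for every continuous $g$ that is symmetric in $Y$. This relation persists on enlarging $Y$, and on multiplying by a function symmetric in $Y$.

The weight defining $\langle\cdot\rangle$ is a function symmetric in $Y$ times $\prod_{i<j}\frac{y_i-ty_j}{y_i-y_j}$. Its product with $\Gamma(Y)$ is a function symmetric in $Y$ times $\prod_{i<j}\frac{y_i-qy_j}{y_i-y_j}$. Averaging over the permutations of $Y$, we deduce:
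\begin{equation}\label{eq:crit}
\begin{aligned}
\cS_tf=\cS_tf'\ &\Longrightarrow\ f\sim_Yf',\\
\cS_qf=\cS_qf'\ &\Longrightarrow\ \Gamma(Y)f\sim_Y\Gamma(Y)f',
\end{aligned}
\end{equation}
where the symmetrizers act on $Y$. For a variable $z$ outside $Y$, define
\[
D_\beta(z;Y)=A_\beta(z/y_1)\prod_{j=2}^nA_t(z/y_j).
\]

\begin{lemma}\label{lem:pf}
For $0<u<1$, we have $\cS_u\,D_{tu^{-n}}(z;Y)=\cS_u\prod_{j=1}^nA_{t/u}(z/y_j)$.
\end{lemma}
\begin{proof}
Put $v=qtz$ and divide by the symmetric function $\prod_jA_t(z/y_j)$. The claim becomes
\[
\sum_{i=1}^n\frac{1-u^{-n}v/y_i}{1-v/y_i}\prod_{j\ne i}\frac{y_i-uy_j}{y_i-y_j}=\frac{1-u^n}{1-u}\prod_{j=1}^n\frac{1-u^{-1}v/y_j}{1-v/y_j}.
\]
As functions of $v$, both sides are bounded at infinity, and they agree at $v=0$ because $\cS_u1=[n]_u!$. Their only poles are simple ones at the $y_i$. On either side, the coefficient of $(1-v/y_i)^{-1}$ is $(1-u^{-n})\prod_{j\ne i}\frac{y_i-uy_j}{y_i-y_j}$.
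\end{proof}

From now on let $Y_n$ denote the last $n$ variables, and let $\Gamma_n=\Gamma(Y_n)$. For functions of $Y_n$, we write $f\equiv f'$ when $f\sim_{Y_{n-1}}f'$. Since $x^\mu$ is symmetric in $x_2,\ldots,x_m$, the right side of \eqref{eq:int} depends only on the class of $\Gamma_m$ under $\equiv$. This is the only use of the form of $\mu$ in the proof of sufficiency.

Let $z$ be the variable that precedes $Y_n$. By Lemma~\ref{lem:pf} with $u=q$, together with \eqref{eq:crit},
\begin{equation}\label{eq:rec}
\Gamma_{n+1}\equiv D_{tq^{-n}}(z;Y_n)\,\Gamma_n.
\end{equation}
The factor $D_\beta(z;Y_n)$ is symmetric in $Y_{n-1}$. So in \eqref{eq:rec} we may replace $\Gamma_n$ by any function equivalent to it.

\subsection{The interval $t\le q^{m-1}$}
Iterating \eqref{eq:rec} gives
\[
\Gamma_m\equiv\prod_{i=1}^{m-1}A_{tq^{i-m}}(x_i/x_{i+1})\prod_{j>i+1}A_t(x_i/x_j).
\]
If $t\le q^{m-1}$, each parameter $tq^{i-m}$ lies in $[t,1]$. Each factor of the first product is then a convex combination of $A_t$ and $A_1=1$. Any set of pairs containing all $(i,j)$ with $j>i+1$ is a root ideal. Hence $\Gamma_m$ is equivalent to a convex combination of kernels $K_\Psi$, and Proposition~\ref{prop:pos} gives $b_{\lambda\mu}\ge0$.

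\subsection{The points $t=q^k$}
A composition $\alpha$ of $n$ cuts $Y_n$ into consecutive blocks; zero parts are ignored. Let $K_\alpha$ be the product of the $A_t(x_i/x_j)$ over all $i<j$ lying in different blocks. For $n=m$, this is the kernel of a root ideal. The next lemma is an instance of the commutativity theorem of \cite{FHHSY}, and has a short direct proof.

\begin{lemma}\label{lem:comm}
The class of $K_\alpha$ under $\equiv$ is unchanged by permutations of $\alpha_2,\alpha_3,\ldots$.
\end{lemma}
\begin{proof}
Let $Y=(y_1,\ldots,y_{d+e})$ be the union of two adjacent blocks of sizes $d$ and $e$. Then $K_\alpha$ is a function symmetric in $Y$ times
\[
\prod_{i\le d<j}A_t(y_i/y_j)=\sum_\eta q^{|\eta|}c_\eta\,P_\eta(y_1,\ldots,y_d;t)\,P_\eta(y_{d+1}^{-1},\ldots,y_{d+e}^{-1};t).
\]
This is the Cauchy identity \cite[III, (4.4)]{Mac}, with $c_\eta=\prod_{i\ge1}(t)_{m_i(\eta)}$ and $\eta$ running over partitions of length $\ell\le\min(d,e)$. Applying \eqref{eq:crit} to each of the two blocks, we find that the sum is $\sim_Y$ to
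\[
\sum_\eta q^{|\eta|}\frac{(t)_d\,(t)_e}{c_\eta\,(t)_{d-\ell}\,(t)_{e-\ell}}\prod_{i=1}^\ell\Big(\frac{y_i}{y_{d+e+1-i}}\Big)^{\eta_i}.
\]
This expression is symmetric in $d$ and $e$. If neither block is the first, then $Y\subseteq Y_{n-1}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:disc}
Let $t=q^k$ with $k\ge1$, and put $\bq=1/q$ and $\bt=1/t$. Then
\[
\Gamma_n\equiv\sum_{\alpha_0+\cdots+\alpha_{k-1}=n-1}\frac{(\bq)_{n-1}\;\bq^{\,\sum_ii\alpha_i}}{(\bt)_{\alpha_0}\cdots(\bt)_{\alpha_{k-1}}}\;K_{(\alpha_0+1,\alpha_1,\ldots,\alpha_{k-1})},
\]
where the $\alpha_i$ run over nonnegative integers.
\end{proposition}
\begin{proof}
We first work out the effect of \eqref{eq:rec} on $K_\alpha$. Let $Y$ be the first block of $\alpha$, of size $d$. By Lemma~\ref{lem:pf} with $u=t$, we have $D_{t\bt^{\,d}}(z;Y)\sim_Y1$. Also $D_t(z;Y)=\prod_{y\in Y}A_t(z/y)$. Since $D_\beta$ is affine in $\beta$, and $K_\alpha$ is symmetric in $Y$,
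\begin{equation}\label{eq:step}
D_{t\bq^{\,n}}(z;Y_n)\,K_{(d,\ldots)}\equiv\frac{1-\bq^{\,n}}{1-\bt^{\,d}}\,K_{(d+1,\ldots)}+\frac{\bq^{\,n}-\bt^{\,d}}{1-\bt^{\,d}}\,K_{(1,d,\ldots)}.
\end{equation}

Introduce commuting indeterminates $\xi_1,\xi_2,\ldots$ and $\gamma_1,\gamma_2,\ldots$, and set $\gamma_0=1$. By Lemma~\ref{lem:comm}, we may let $\xi_{\alpha_1}\prod_{i\ge2}(\bt)_{\alpha_i}\gamma_{\alpha_i}$ stand for the class of $K_\alpha$. Put
\[
G(v)=\sum_{d\ge0}\gamma_dv^d,\qquad B(v)=\prod_{i=1}^{k-1}G(\bq^{\,i}v)=\sum_{d\ge0}B_dv^d.
\]
In this notation, the assertion is that $\Gamma_n$ is represented by
\[
\Sigma_n=(\bq)_{n-1}\sum_{d=1}^n\frac{\xi_d\,B_{n-d}}{(\bt)_{d-1}}.
\]
This is clear for $n=1$. Applying \eqref{eq:step} to $\Sigma_n$ yields
\begin{equation}\label{eq:next}
(\bq)_n\sum_{d=1}^n\frac{\xi_{d+1}B_{n-d}}{(\bt)_d}+(\bq)_{n-1}\,\xi_1\sum_{d=1}^n(\bq^{\,n}-\bt^{\,d})\gamma_dB_{n-d}.
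\end{equation}
Because $\bt=\bq^{\,k}$, we have $G(\bq v)B(\bq v)=G(\bt v)B(v)$. Comparing coefficients of $v^n$ gives $\sum_{d=0}^n(\bq^{\,n}-\bt^{\,d})\gamma_dB_{n-d}=0$. So the last sum in \eqref{eq:next} is $(1-\bq^{\,n})B_n$, and \eqref{eq:next} equals $\Sigma_{n+1}$.
\end{proof}

Each coefficient in Proposition~\ref{prop:disc} has $n-1$ negative factors in its numerator and $n-1$ in its denominator, and so is positive. Taking $n=m$ and using Proposition~\ref{prop:pos}, we conclude that $b_{\lambda\mu}(q,q^k)\ge0$.

\subsection{Necessity}
Suppose that \eqref{eq:W} fails. Then $q^j<t<q^{j-1}$ for some $1\le j\le m-1$, so that $\Pi_j<0$. By \eqref{eq:sym}, it suffices to find a negative coefficient when $\mu=(a,1^{m-1})$. We use \eqref{eq:row} and \eqref{eq:pieri}.

Let $a=1$. The product $e_{m-1-j}P_{(j+1)}(t)$ is a nonnegative combination of the $P_\lambda(t)$. The coefficient of $P_\mu(q)$ in it is $\qbinom{m}{j+1}\Pi_j<0$. So some $b_{\lambda\mu}$ is negative.

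Let $a\ge2$, and put $\lambda^i=(a+i,1^{m-1-i})$. For $0\le i\le m-2$ we have
\[
e_{m-1-i}P_{(a+i)}(t)=P_{\lambda^i}(t)+P_{\lambda^{i+1}}(t).
\]
Removing a vertical strip of size $m-1-i$ from $\mu$ leaves either $(a,1^i)$ or $(a-1,1^{i+1})$. Taking the coefficient of $P_\mu(q)$ therefore gives
\[
b_{\lambda^i\mu}+b_{\lambda^{i+1}\mu}=\qbinom{m-1}{i}\Pi_i+\qbinom{m-1}{i+1}\Pi_{i+1}.
\]
Since $b_{\lambda^0\mu}=1$, induction shows that $b_{\lambda^j\mu}=\qbinom{m-1}{j}\Pi_j<0$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Plancherel measures of $p$-adic groups}
The rectangular case has a meaning in harmonic analysis. Consider the probability measure
\[
d\sigma_q=\frac{[m]_q!}{m!}\prod_{i\ne j}\frac{1-x_i/x_j}{1-qx_i/x_j}\,dx
\]
on the torus. When $1/q$ is the size of the residue field of a nonarchimedean local field $\mathbb K$, this is the spherical Plancherel measure of $GL_m(\mathbb K)$ \cite{MacSph}. We may integrate against it the Satake transform $\widehat f$ of a spherical Hecke function $f$ over a different field.

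\begin{proposition}
Let $m\ge2$, and let $\mathbb K$ and $\mathbb L$ have residue fields of sizes $Q$ and $S$. The integral $\int\widehat f\,d\sigma_{1/Q}$ is nonnegative for every pointwise nonnegative $f$ in the spherical Hecke algebra of $GL_m(\mathbb L)$ if and only if $S$ is a power of $Q$ or $S\ge Q^{m-1}$.
\end{proposition}
\begin{proof}
The Satake transform of the double coset of type $\lambda$ is a positive multiple of $P_\lambda(x;1/S)$ \cite[V, (3.3)]{Mac}. Symmetrizing \eqref{eq:int} at $\mu=0$ and using \eqref{eq:sym}, we get
\[
\int P_\lambda(x;t)\,d\sigma_q=b_{\lambda,0}=b_{\lambda+(r^m),(r^m)}
\]
for every $r$. Now apply part 2 of Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}
Proposition~\ref{prop:LR} holds for every content. For general $\mu$, however, charge is not a function of the $\varepsilon_j$ alone, and the problem of \cite{BDHT} remains open. Similarly, Proposition~\ref{prop:pos} holds for every dominant $\mu$, but our replacement of $\Gamma$ needs the symmetry of $x^\mu$ in $m-1$ of its variables.

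We expect that \eqref{eq:W} implies $b_{\lambda\mu}(q,t)\ge0$ for all $\mu$ with at most $m$ parts. This would be the full Hall-Littlewood analogue of the conjecture in \cite{AH}. We have not proved it.

\end{document}
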